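\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\m}[1]{\mathbb{#1}}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\la{\lambda}
\def\om{\omega}\def\si{\sigma}\def\ra{\rightarrow}
\def\bq{\begin{quotation}}\def\eq{\end{quotation}}

\begin{document}
\title{Positive harmonic functions\\ on two-step nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For a finitely supported measure on a two-step nilpotent group, we prove that an extremal positive harmonic function is induced from a character if and only if it grows at most exponentially along the center. We also determine which induced functions are finite. For the southwest measure on the free two-step group with $d$ generators, the growth condition is automatic exactly when $d\leq 4$.
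\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Benoist proved that the extremal positive harmonic functions on the Heisenberg group $H_3(\m Z)$ are characters or are induced from characters. He did so in \cite{B1} for the southwest measure and in \cite{B2} for finitely supported measures.

We study the same question on all two-step nilpotent groups. Our main result says that, among extremal functions, the induced ones are characterized by their growth along the center (Theorem \ref{thmain}). We then give cases where no growth condition is needed (Theorem \ref{thauto}), and find the exact number of generators up to which the classification of \cite{B1} persists (Corollary \ref{corsw}).

\subsection{Groups, measures and words}
\bq
We first fix the setting.
\eq

Let $G$ be a finitely generated group whose commutator subgroup $[G,G]$ lies in the center $Z$. Commutators are defined by $xy=yx[x,y]$. We denote by $|z|$ the word length in the finitely generated abelian group $Z$.

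Let $\mu$ be a positive measure on $G$ with finite support $S$, which need not generate $G$. The elements of $S$ are called \emph{letters}. For a word $w$, we write $|w|_s$ for the number of occurrences of $s$, and $\mu(w)$ for the product of the masses of its letters. The product of these letters in $G$ is still denoted by $w$. A function $h$ on $G$ is \emph{harmonic} if
$$
h=Ph,\qquad\mbox{where}\quad Ph(g):=\sum_{s\in S}\mu(s)\,h(gs).
$$
It is \emph{positive} if $h\geq0$ and $h\neq0$. A positive harmonic function $h$ is \emph{extremal} if all harmonic functions between $0$ and $h$ are multiples of $h$. These notions are preserved by the translations $h\mapsto h(g_0\,\cdot)$. The change of variable $g\mapsto g^{-1}$ gives the conventions of \cite{B1}. In ours, the \emph{southwest measure} on the free two-step nilpotent group $\Gamma_d$ with generators $s_1,\dots,s_d$ is $\delta_{s_1}+\cdots+\delta_{s_d}$. One has $\Gamma_2=H_3(\m Z)$.

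\subsection{Construction of positive harmonic functions}
\bq
By Choquet's theorem, every positive harmonic function is an integral of extremal ones. We recall the known sources of extremal functions.
\eq

\subsubsection{Characters}
A character $\chi:G\ra\m R_{>0}$ is harmonic when $\sum\mu(s)\chi(s)=1$. Up to scalars, there is no other extremal function when $G$ is abelian and generated by $S$ (Choquet and Deny \cite{CD}), or when $G$ is nilpotent and generated by $S$ as a semigroup (Margulis \cite{Ma}).

\subsubsection{Induced functions}
The next construction is that of \cite{B1}, except that we allow $A$ to be non-commutative. Let $A\subset S$ be non-empty, let $G_A$ be the group it generates, and let $\chi:G_A\ra\m R_{>0}$ be a character such that the numbers $p_a:=\mu(a)\chi(a)$, $a\in A$, add up to $1$. The function $\psi:=\chi{\bf 1}_{G_A}$ satisfies $P\psi\geq\psi$. One sets
\begin{equation}\label{eqind}
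h_{A,\chi}(g):=\lim_{n\ra\infty}P^n\psi(g)=\sum_w\mu(w)\,\psi(gw),
\end{equation}
where $w$ runs over the words, possibly empty, which do not end with a letter of $A$. We call \emph{induced} any positive multiple of a translate of a function $h_{A,\chi}$ which is finite everywhere. When $S$ generates $G$, the choice $A=S$ gives the harmonic characters. For the southwest measure on $H_3(\m Z)$ and $A=\{s_1\}$, the value of $h_{A,1}$ at $(x,y,z)^{-1}$ is the number of partitions of $z$ into at most $y$ parts.

Induced functions are extremal (Lemma \ref{lemext}). Proposition \ref{profin} lists the pairs $(A,\chi)$ for which $h_{A,\chi}$ is finite. For $H_3(\m Z)$, such a list was obtained in \cite{B2}.

\subsection{Classification of positive harmonic functions}
\bq
We now say which extremal functions arise from this construction.
\eq

\subsubsection{Main results}
\begin{Thm}\label{thmain}
Let $G$ be a finitely generated two-step nilpotent group, $\mu$ a finitely supported positive measure on $G$, and $h$ an extremal positive harmonic function. The following are equivalent.\\
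$(i)$ The function $h$ is induced.\\
$(ii)$ For every $g\in G$, there is $C>0$ such that $h(gz)\leq Ce^{C|z|}$ for all $z\in Z$.\\
$(iii)$ There are $g\in G$ and $C>0$ such that $h(g)>0$ and $h(gz)\leq Ce^{C|z|}$ for all $z\in[G,G]$.
\end{Thm}

If $\|\cdot\|$ is a word length on $G$, one has $\|z\|^2=O(|z|)$ on $[G,G]$. Hence every extremal function with $h(g)\leq Ce^{C\|g\|^2}$ is induced.

\begin{Thm}\label{thauto}
For $G$ and $\mu$ as above, every extremal positive harmonic function is induced in each of the following cases.\\
$a)$ The support $S$ has at most four elements.\\
$b)$ The abelian group $G/Z$ has rank at most three.\\
$c)$ The abelian group $[G,G]$ has rank at most one.
\end{Thm}

Each case contains the main theorem of \cite{B1}, and the last two contain that of \cite{B2}. Cases $b)$ and $c)$ are quick by-products of our method. Case $a)$ is harder, and is optimal.

\begin{Cor}\label{corsw}
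Let $\mu$ be the southwest measure on $\Gamma_d$, $d\geq2$. For a probability vector $p=(p_1,\dots,p_d)$, set $A=\{s_i\mid p_i>0\}$ and $\chi(s_i)=p_i$ on $A$. Then $h_p:=h_{A,\chi}$ is finite and extremal. The translates of the functions $h_p$ give, up to scalars, all the extremal positive harmonic functions if and only if $d\leq4$.
\end{Cor}

Theorem \ref{thmain} fails in nilpotency class three. It also fails for infinitely supported measures, already on $H_3(\m Z)$ (Proposition \ref{prolim}). We do not know whether rank four is allowed in Theorem \ref{thauto}.$b$.

\subsubsection{Strategy and earlier ideas}
An extremal function $h$ defines a random infinite word. In Chapter \ref{secwalk} we show that $h$ is induced unless some pair of letters occurs infinitely often with a preferred order. Chapter \ref{secind} deals with induced functions. In Chapter \ref{secrea} we exclude a preferred order by showing that a typical word could then be rearranged into one of much too large weight. The key point is Lemma \ref{lemcon}, which concentrates one letter in a prefix at little cost. Chapter \ref{secauto} proves Theorem \ref{thauto}, and Chapter \ref{secex} contains the counterexamples.

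The idea of comparing $h$ with its central translates by exchanging adjacent letters comes from \cite{B1}. The laws of our random words are weighted versions of the central measures studied by Vershik and Malyutin \cite{VM}. Random words whose probability changes by a fixed factor under such an exchange appear in the work of Gnedin and Olshanski \cite{GO}. The rigidity of words with rapidly growing blocks, which underlies Section \ref{secfive}, was used in $\Gamma_3$ by Lejeune, Rigo and Rosenfeld \cite{LRR}. Our proofs do not depend on the results of these papers.

\section{The random word of a harmonic function}\label{secwalk}
This chapter reduces the classification to the absence of arrows in a finite directed graph.

\subsection{Path measures}
\bq
We collect some standard consequences of extremality.
\eq

For a harmonic function $f\geq0$ and $g\in G$, let $Q^f_g$ be the measure on infinite words $\xi=\xi_1\xi_2\cdots$ which gives mass $\mu(w)f(gw)$ to the cylinder $[w]$ of words beginning with $w$. Its total mass is $f(g)$. For every word $w$ and Borel set $E$, one has
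\begin{equation}\label{eqQ}
Q^f_g(wE)=\mu(w)\,Q^f_{gw}(E)\qquad\mbox{and}\qquad\mu(w)f(gw)\leq f(g).
\end{equation}

We fix an extremal function $h$ and write $Q_g=Q^h_g$. After a translation and a scaling, $h(e)=1$. ``Almost surely'' refers to $Q_e$, and we set $X_n:=\xi_1\cdots\xi_n\in G$. Let $G_h$ be the group of those $\ga\in G$ for which $h(\ga\,\cdot)=\theta(\ga)h$ for some $\theta(\ga)>0$, and let $Z_h:=G_h\cap Z$. The map $\theta$ is a character of $G_h$, and $Q_{gz}=\theta(z)Q_g$ for $z\in Z_h$.

\begin{Lem}\label{lem01}
$a)$ Let $(E_g)_{g\in G}$ be Borel sets such that $s\xi\in E_g\Leftrightarrow\xi\in E_{gs}$. Then either $Q_g(E_g)=0$ for all $g$, or $Q_g(E_g)=h(g)$ for all $g$.\\
$b)$ If $\ga\notin G_h$, then $h(\ga X_n)/h(X_n)\ra0$ almost surely.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem01}]
$a)$ The function $g\mapsto Q_g(E_g)$ is harmonic and at most $h$, so it equals $ch$. The conditional probability of $E_e$ given $\xi_1,\dots,\xi_n$ is then $c$ for all $n$. Hence $c$ is $0$ or $1$.

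$b)$ The ratio is a non-negative supermartingale. By $a)$, its limit is a constant $c$ which does not depend on the starting point of the walk. Fatou's lemma gives $ch\leq h(\ga\,\cdot)$. Since $h(\ga\,\cdot)$ is extremal and not proportional to $h$, one has $c=0$.
\end{proof}

A word $u$ of length $\ell$ \emph{occurs at time $n$} if $\xi_{n+1}\cdots\xi_{n+\ell}=u$ as words. Given $\xi_1,\dots,\xi_n$, this has probability
$$
\pi_u(n):=\mu(u)\,h(X_nu)/h(X_n).
$$
We call $u$ \emph{recurrent} if it almost surely occurs infinitely often. The empty word is recurrent. By Lemma \ref{lem01}.$a$, a non-recurrent word occurs only finitely often, $Q_g$-almost everywhere for all $g$. By the conditional Borel--Cantelli lemma \cite[\S4.3]{Du}, applied to each residue class modulo $\ell$, the sum $\sum_n\pi_u(n)$ is almost surely infinite if $u$ is recurrent, and almost surely finite otherwise.

\subsection{Replacing a recurrent word}
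\bq
The next lemma uses the finiteness of $h$ at points that the walk may never visit.
\eq

\begin{Lem}\label{lemrep}
Let $u$ be a recurrent word, and $v$ a word such that $v=uz$ in $G$ with $z\in Z$. Then $z\in Z_h$ and $v$ is recurrent.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lemrep}]
Assume $z\notin Z_h$. Call $n$ a \emph{fault} of $\xi$ if $v$ occurs at time $n$ and $h(X_nu)>h(X_nv)$. Let $E_m$ be the set of $\xi$ which have no fault $n\geq m$, and for which $h(X_nu)>h(X_nv)$ whenever $u$ occurs at a time $n\geq m$. By Lemma \ref{lem01}.$b$ applied to $z^{-1}$ and to $z$, almost every $\xi$ lies in some $E_m$.

For $n\geq m$, let $E_{m,n}$ be the set of $\xi\in E_m$ in which $u$ occurs at time $n$. Let $E'_{m,n}$ be the set obtained by replacing this occurrence by $v$. If $\ell$ is the length of $v$, each element of $E'_{m,n}$ has a fault at $n$ and none in $[m,n-\ell)$. Hence an infinite word lies in $E'_{m,n}$ for at most $\ell+1$ values of $n$. By \eqref{eqQ},
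$$
\sum_{n\geq m}Q_e(E_{m,n})=\frac{\mu(u)}{\mu(v)}\sum_{n\geq m}Q_{z^{-1}}(E'_{m,n})\leq(\ell+1)\frac{\mu(u)}{\mu(v)}\,h(z^{-1})<\infty.
$$
This contradicts the recurrence of $u$. Thus $z\in Z_h$. Then $\pi_v$ is a positive constant multiple of $\pi_u$, so $v$ is recurrent.
\end{proof}

\subsection{Discarding the non-recurrent letters}
\bq
We show that one can assume all letters to be recurrent.
\eq

For $A\subset S$, let $P_A$ be the operator of the restricted measure $\mu|_A$. For a harmonic $f\geq0$, the function $f_A(g):=Q^f_g(A^{\m N})$ is the decreasing limit of $P_A^nf$. It is $\mu|_A$-harmonic and
\begin{equation}\label{eqfA}
P^nf_A(g)=Q^f_g(\xi_i\in A\mbox{ for all }i>n).
\end{equation}

\begin{Lem}\label{lemred}
Let $T$ be the set of recurrent letters. Then $h=\lim P^nh_T$, and $h_T$ is an extremal $\mu|_T$-harmonic function for which all the letters of $T$ are recurrent. If $h$ satisfies $(iii)$, so does $h_T$.
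\end{Lem}

\begin{proof}[Proof of Lemma \ref{lemred}]
The first equality follows from \eqref{eqfA}. Let $f$ be $\mu|_T$-harmonic with $0\leq f\leq h_T$. The functions $P^nf$ increase to a harmonic function which is at most $h$, hence equal to $ch$. Then $f=P_T^nf\leq cP^n_Th$, so $f\leq ch_T$. Likewise $h_T-f\leq(1-c)h_T$. Thus $f=ch_T$. The path measures of $h_T$ are the restrictions of the $Q_g$ to $T^{\m N}$, so the letters of $T$ remain recurrent. Finally, if $h(g)>0$, there is a word $w$ with $h_T(gw)>0$, and $h_T(gwz)\leq h(gz)/\mu(w)$ for all $z\in Z$.
\end{proof}

We say that $h$ is \emph{reduced} if it is extremal, $h(e)=1$, and all letters are recurrent. By Lemma \ref{lemred}, to prove $(iii)\Rightarrow(i)$ and Theorem \ref{thauto}, it suffices to show under the same hypotheses that a reduced $h$ has the form $\chi{\bf 1}_{G_S}$. In $(iii)$ we can moreover take $g=e$.

\subsection{Arrows}\label{secarr}
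\bq
In this section $h$ is reduced. We record the pairs of letters that have a preferred order.
\eq

Extend $\log\theta$ from $Z_h$ to a morphism $\la:Z\ra\m R$. Let $\om:Z\ra(Z/Z_h)\otimes\m R$ be the natural map, and fix a norm $|\cdot|$ on its target. We write $\la(x,y)$ and $\om(x,y)$ for $\la([x,y])$ and $\om([x,y])$. These are antisymmetric and additive in each variable.

By Lemma \ref{lemrep}, if the two-letter word $st$ is recurrent, then so is $ts$, and
\begin{equation}\label{eqst}
[s,t]\in Z_h,\qquad\om(s,t)=0,\qquad\pi_{st}=e^{\la(s,t)}\pi_{ts}.
\end{equation}
We draw an \emph{arrow} $s\ra t$ when $st$ is recurrent and $\la(s,t)>0$.

A letter $s$ is \emph{neutral} if $[s,t]\in Z_h$ and $\la(s,t)=0$ for all letters $t$. In this case $h(gts)=h(gst)$ for all $g$ and $t$, so $g\mapsto h(gs)$ is harmonic. By \eqref{eqQ} it is a multiple of $h$. Thus $\pi_s$ is a constant, which is positive since $s$ is recurrent.

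\begin{Lem}\label{lemarr}
$a)$ If no arrow leaves $s$, then no arrow enters $s$, and either $s$ is neutral or $\pi_s(n)\ra0$ almost surely.\\
$b)$ If there is no arrow at all, then $h=\chi{\bf 1}_{G_S}$ for a character $\chi$ of $G_S$.\\
$c)$ If an arrow leaves $s$, then $\om(s,t)\neq0$ for some letter $t$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lemarr}]
$a)$ One has
$$
\m E\big(\pi_s(n+1)\mid\xi_1,\dots,\xi_n\big)-\pi_s(n)=\sum_{t\in S}\big(\pi_{ts}(n)-\pi_{st}(n)\big).
$$
The terms with $st$ non-recurrent are almost surely summable in $n$. By \eqref{eqst}, the others add up to $\sum_{t\ra s}(1-e^{-\la(t,s)})\pi_{ts}(n)\geq0$. So the bounded process $\pi_s(n)$ is the sum of a convergent process, an increasing process, and a martingale with bounded increments. This martingale is almost surely bounded above, hence converges \cite[\S4.3]{Du}. The increasing process is therefore bounded, which excludes any arrow $t\ra s$.

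Moreover $\pi_s(n)$ converges, and the limit is constant by Lemma \ref{lem01}.$a$. If it is positive, then $ts$ is recurrent for each letter $t$, because $t$ is recurrent. Since $s$ is on no arrow, it is then neutral.

$b)$ By $a)$, the constants $\pi_s$ of the neutral letters add up to $1$. The other letters never occur, so all letters are neutral. Hence $h(gs)=c_sh(g)$ with $c_s>0$, for all $g$ and $s$. Finally $h$ vanishes outside $G_S$, since $h{\bf 1}_{G_S}$ is harmonic.

$c)$ Assume $\om(s,t)=0$ for all letters $t$. The classes of the commutators $[X_n,s]$ lie in the torsion subgroup of $Z/Z_h$, of finite order $k$. Along a typical word, we can thus find $z\in Z$ and infinitely many $n$ with $\xi_{n+1}=s$ and $[X_n,s]\in zZ_h$. Set $\ga:=sz$. For these $n$ one has $X_{n+1}\in\ga X_nZ_h$, and hence
$$
\frac{h(\ga X_n)}{h(X_n)}\cdot\frac{h(\ga^{-1}X_{n+1})}{h(X_{n+1})}=1.
$$
Lemma \ref{lem01}.$b$ gives $\ga\in G_h$, so $s^k\in G_h$. For $g\in G_S$ we get
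$$
h(g)\geq\mu(s)^kh(gs^k)=\mu(s)^k\,\theta(s^k)\,e^{k\la(g,s)}h(g).
$$
Take $g=t^{-N}$, for which $h(g)>0$ by \eqref{eqQ}, and let $N\ra\infty$. This gives $\la(s,t)\leq0$ for all letters $t$, so no arrow leaves $s$.
\end{proof}

\section{Induced functions}\label{secind}
In this chapter we describe the induced functions and prove $(i)\Rightarrow(ii)$ in Theorem \ref{thmain}. We keep the notation $A,\chi,p,\psi$ of \eqref{eqind} and set $B:=S\smallsetminus A$.

\subsection{Extremality}
\bq
We first identify the random word of an induced function.
\eq

\begin{Lem}\label{lemext}
If $h=h_{A,\chi}$ is finite, it is extremal. Each $Q_g$ is then a countable sum of multiples of laws of words $w\xi$, where $w$ is a fixed word and the letters of $\xi$ are independent with law $p$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lemext}]
The function $h_A-\psi$ is non-negative and $\mu|_A$-harmonic. Hence $h_A-\psi\leq P^n(h_A-\psi)\leq h-P^n\psi$, and $h_A=\psi$. By \eqref{eqfA}, $Q_g$ is carried by words whose letters are eventually in $A$. This gives the second claim.

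Let $f$ be harmonic with $0\leq f\leq h$. Since $Q^f_g\leq Q_g$, one has $f=\lim P^nf_A$. The quotient $F:=f_A/\chi$ is a bounded $p$-harmonic function on $G_A$, and it remains to see that it is constant. Let $a\neq b$ be in $A$. Cut a $p$-random word of length $2n$ into $n$ pairs, and condition on everything but the order inside the $k$ pairs equal to $ab$ or $ba$. The product is then a fixed element times $[a,b]^Y$, with $Y$ binomial of parameters $(k,\frac12)$. As $n\ra\infty$, $k$ tends to infinity, and the laws of $Y$ and $Y+1$ become close in total variation. So $F$ is invariant under $[a,b]$. It descends to the abelianization of $G_A$, and is constant by the Choquet--Deny theorem.
\end{proof}

\subsection{Finiteness and growth}
\bq
We decide when $h_{A,\chi}$ is finite, and bound it along the center.
\eq

Set $Z_A:=G_A\cap Z$. In this section only, $\la:Z\ra\m R$ is a morphism extending $\log\chi|_{Z_A}$, and $\om:Z\ra W:=(Z/Z_A)\otimes\m R$ is the natural map. For a word $\tau=t_1\cdots t_K$ in $B$ and $D=(D_1,\dots,D_K)\in(\m Z^A)^K$, set
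$$
\zeta_\tau(D):=\prod_{j\leq k}\ \prod_{a\in A}[a,t_k]^{D_j(a)}\in Z.
$$
The maps $\la\zeta_\tau$ and $\om\zeta_\tau$ extend linearly to real $D$.

\begin{Prop}\label{profin}
The function $h_{A,\chi}$ is finite if and only if the following three conditions hold.\\
$(F1)$ Some morphism $\varphi:G\ra\m R$ vanishes on $Z\cup A$ and is positive on $B$.\\
$(F2)$ For all $\tau$ and all integral $D\geq0$ with $\zeta_\tau(D)\in Z_A$, one has $\chi(\zeta_\tau(D))\leq1$.\\
$(F3)$ No non-zero $u\in\m R_{\geq0}^B$ satisfies both $\sum_{a,t}p_au_t\,\om(a,t)=0$ and $\sum_{a,t}p_au_t\,\la(a,t)=0$.\\
In this case $h_{A,\chi}$ satisfies $(ii)$.
\end{Prop}

\begin{proof}[Proof of Proposition \ref{profin}]
A word in \eqref{eqind} has the form $w_1t_1\cdots w_Kt_K$, where the $w_j$ are words in $A$. Its product is $\tau\,\zeta_\tau(D)\,w_1\cdots w_K$, with $D_j(a)=|w_j|_a$. For $x\in\m N^A$, write $|x|=\sum x_a$ and $m(x):=|x|!\prod_ap_a^{x_a}/x_a!$. Then
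\begin{equation}\label{eqsum}
h_{A,\chi}(g)=\sum_\tau\mu(\tau)\sum_{D\geq0}\psi\big(g\tau\zeta_\tau(D)\big)\prod_jm(D_j).
\end{equation}

{\bf The conditions imply finiteness and $(ii)$.} On a coset $gZ$, only the words $\tau$ with $\varphi(\tau)=-\varphi(g)$ contribute, and there are finitely many. Fix one which does, and $z_0\in Z$ with $g\tau z_0\in G_A$. One has $m(x)\leq e^{-I(x)}$, where $I(x):=\sum_ax_a\log\frac{x_a}{|x|p_a}$ is non-negative and vanishes only on the ray of $p$. Set $\Phi(D):=\la\zeta_\tau(D)-\sum_jI(D_j)$. The contribution of $\tau$ at the point $gz$ is at most a constant times
$$
e^{\la(z)}\sum e^{\Phi(D)},\quad\mbox{summed over the $D\geq0$ with }\ \om\zeta_\tau(D)=\om(z_0)-\om(z).
$$
The real cone $\{D\geq0\mid\om\zeta_\tau(D)=0\}$ is generated by integral points $D$ with $\zeta_\tau(D)\in Z_A$, so $\la\zeta_\tau\leq0$ on it by $(F2)$. If $\Phi(D)\geq0$ at a point of this cone, then $\la\zeta_\tau(D)=0$ and $D_j=x_jp$ with $x_j\geq0$. Applying $(F3)$ to $u=\sum_{j\leq k}x_j\delta_{t_k}$ gives $D=0$. By homogeneity and compactness, there are thus $\varepsilon,C>0$ with
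$$
\Phi(D)\leq-\varepsilon\sum_j|D_j|+C\,|\om\zeta_\tau(D)|\qquad\mbox{for all }D\geq0.
$$
This gives the bound $(ii)$.

{\bf Finiteness implies the conditions.} If $(F1)$ fails, Gordan's alternative in $(G/G_AZ)\otimes\m Q$ gives a non-empty word $\tau$ in $B$ whose product lies in $G_AZ$. Then $\tau w\in w'Z$ for some words $w,w'$ in $A$. By Lemma \ref{lemext}, $w'$ is recurrent and $\tau w$ is not. This contradicts Lemma \ref{lemrep}.

If $(F2)$ fails for $(\tau,D)$, repeat each letter of $\tau$ $N$ times, inserting zero vectors in $D$. This replaces $\zeta_\tau(D)$ by its $N$-th power. So we can assume that $\chi(\zeta_\tau(D))\prod_{j,a}p_a^{D_j(a)}\geq1$. For $g=\tau^{-1}$, each multiple of $D$ then contributes at least $\mu(\tau)$ to \eqref{eqsum}, and the sum diverges.

If $(F3)$ fails for $u$, write $u=\sum_{k\leq K}y_k\delta_{t_k}$ with $0=y_0<y_1<\cdots<y_K$ and $K>\dim W$. Set $\tau=t_1\cdots t_K$. The vector $D^0$ given by $D^0_j=(y_j-y_{j-1})p$ has positive entries and is killed by $\om\zeta_\tau$ and $\la\zeta_\tau$. The group $\zeta_\tau^{-1}(Z_A)$ is a lattice in $\ker\om\zeta_\tau$, of rank $r\geq K|A|-\dim W$. For $n$ large, it has at least $c\,n^{r/2}$ points $D$ within distance $\sqrt n$ of $nD^0$ with $\la\zeta_\tau(D)\geq0$. For these, Stirling's formula gives $\prod_jm(D_j)\geq c\,n^{-K(|A|-1)/2}$. Here $c>0$ does not depend on $n$. Hence $h_{A,\chi}(\tau^{-1})\geq c^2\mu(\tau)\,n^{(K-\dim W)/2}$ for all large $n$, and this value is infinite.
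\end{proof}

\section{Rearranging the random word}\label{secrea}
In this chapter we complete the proof of Theorem \ref{thmain}. The function $h$ is reduced, and $\la,\om$ are as in Section \ref{secarr}.

\subsection{The gain of a rearrangement}
\bq
Permuting the letters of a typical word cannot increase its weight too much.
\eq

If $w'$ is a rearrangement of the letters of $w$, then $w'=wz$ in $G$ with $z\in[G,G]$. We call $z$ the \emph{displacement}. Moving a letter $t$ to the right across a word $y$ has displacement $[y,t]$.

\begin{Lem}\label{lemgain}
Set $C_0:=1+\log(2|S|)$. For almost every $\xi$, and every $\xi'$ obtained by permuting finitely many letters of $\xi$, the displacements $z$ of the rearrangements of $\xi'_1\cdots\xi'_n$ have the following properties.\\
$a)$ For each $b>0$ and all $n$ large enough, $|\om(z)|\leq b$ implies $\la(z)\leq C_0n$.\\
$b)$ If $(iii)$ holds with $g=e$, then $\la(z)\leq C_1|\om(z)|+C_0n$ for all $n$ large enough, where $C_1$ does not depend on $\xi$ or $\xi'$.
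\end{Lem}

\begin{proof}[Proof of Lemma \ref{lemgain}]
The function $\eta(z):=e^{\la(z)}h(z^{-1})$ factors through $Z/Z_h$, on which $\om$ has finite kernel and discrete image. So $\eta$ is bounded on $\{|\om|\leq b\}$. Each $z\in[G,G]$ is congruent modulo $Z_h\cap[G,G]$ to an element of length $O(1+|\om(z)|)$. Hence $(iii)$ gives $\eta(z)\leq e^{C_1(1+|\om(z)|)}$ on $[G,G]$.

By the Borel--Cantelli lemma, almost surely, the prefix $w$ of length $n$ of $\xi$ satisfies $Q_e[w]\geq(2|S|)^{-n}$ for $n$ large. If $w'$ is a rearrangement of $w$ with displacement $z$, then
$$
(2|S|)^{-n}\leq\mu(w)h(w)=\mu(w')h(z^{-1}w')\leq h(z^{-1})=e^{-\la(z)}\eta(z).
$$
Both claims follow, since passing from $\xi$ to $\xi'$ multiplies $z$ by a fixed element.
\end{proof}

\subsection{Concentrating a letter}
\bq
The following lemma is purely combinatorial. Its proof uses the bound on leverage scores from linear regression.
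\eq

\begin{Lem}\label{lemcon}
Let $w$ be a word, $a$ a letter, $R\geq1$, and $I_1<\cdots<I_m$ disjoint intervals of positions in $w$, with $m\geq|S|R^2$. There are an index $j$ and a rearrangement $w'$ of $w$, obtained by replacing each occurrence of $a$ by some number, possibly zero, of copies of $a$, with the following properties. Here $y^*$ denotes the prefix of $w'$ coming from a prefix $y$ of $w$.\\
$a)$ The displacement is $\prod_{t\neq a}[t,a]^{-k_t}$ with $0\leq k_t\leq|w|_t$.\\
$b)$ If $y$ ends at the end of $I_j$, then $|y^*|_a$ is at least $R$ times the number of letters $a$ in $I_j$.\\
$c)$ If $y$ ends before $I_j$, then $|y^*|_a\leq2|y|_a$. If it ends before $I_1$, then $y^*=y$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lemcon}]
Let $N=|w|_a$. For $t\neq a$, let $Y_k(t)$ be the number of letters $t$ before the $k$-th letter $a$. Let $V_i\in\m R^{|S|}$ be the sum of the vectors $(1,Y_k)$ over the letters $a$ in $I_i$. Let $\Pi$ be the orthogonal projection of $\m R^m$ whose kernel is the space of linear relations between the $V_i$. With $(e_j)$ the standard basis, $\sum_j\|\Pi e_j\|^2={\rm rank}\,\Pi\leq|S|$. So $\|\Pi e_j\|\leq1/R$ for some $j$. The vector $\rho:=(1,\dots,1)+R(e_j-\Pi e_j)$ satisfies
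$$
\rho_j\geq R,\qquad0\leq\rho_i\leq2\ \mbox{ for }i\neq j,\qquad\sum_i\rho_iV_i=\sum_iV_i.
$$
Give weight $\rho_i$ to each letter $a$ in $I_i$, and weight $1$ to the other letters $a$. Let $\si_k$ be the total weight of the first $k$ of them, so that $\si_0=0$ and $\si_N=N$. Replace the $k$-th letter $a$ by $\lceil\si_k\rceil-\lceil\si_{k-1}\rceil$ copies. This gives a rearrangement satisfying $b)$ and $c)$. With $\varepsilon_k:=\lceil\si_k\rceil-\si_k\in[0,1)$, the exponent of $[t,a]$ in its displacement is
$$
\sum_{k\leq N}\big(\lceil\si_k\rceil-\lceil\si_{k-1}\rceil-1\big)Y_k(t)=\sum_{k\leq N}(\varepsilon_k-\varepsilon_{k-1})Y_k(t)=-\sum_{k<N}\varepsilon_k\big(Y_{k+1}(t)-Y_k(t)\big).
$$
This lies in $[-|w|_t,0]$, because $Y_k(t)$ increases with $k$.
\end{proof}

\subsection{Using the growth condition}
\bq
We now show that $(iii)$ leaves no room for an arrow.
\eq

Whenever there is an arrow, we fix $\al,\be>0$ such that $\la(s,t)\geq\al$ for all arrows $s\ra t$, and $|\la(s,t)|\leq\be$, $|\om(s,t)|\leq\be$ for all letters $s,t$.

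\begin{proof}[Proof of Theorem \ref{thmain}]
Proposition \ref{profin} gives $(i)\Rightarrow(ii)$, and $(ii)\Rightarrow(iii)$ is clear. Let $h$ be reduced and satisfy $(iii)$ with $g=e$. By Lemma \ref{lemarr}.$b$, we only have to rule out arrows. Assume there is one.

Then some letters are not neutral. At each step, the conditional probability of a non-neutral letter is the same positive constant. Fix a typical $\xi$. By the law of large numbers there is $c>0$ such that, for $l$ large, some non-neutral letter occurs at least $c\,2^l$ times in the interval $(2^{l-1},2^l]$.

Choose $R\geq1$ with $\al cR\geq\be(1+C_1)+1$, and an integer $m\geq|S|R^2$. By the pigeonhole principle, there is a non-neutral letter $a$ which plays this role in $m$ intervals out of $m|S|$ consecutive ones, for infinitely many such groups of intervals. In particular $a$ has positive upper density in $\xi$, which excludes that $\pi_a(n)\ra0$ almost surely. By Lemma \ref{lemarr}.$a$ there is an arrow $a\ra t$.

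Fix $K\geq1$, and permute finitely many letters of $\xi$ so that it begins with $t^K$. Take $m$ intervals as above, far enough, and let $w$ be the prefix which ends with the last one. Let $n$ be its length. Apply Lemma \ref{lemcon}, and let $y$ be the prefix of $w$ which ends with $I_j$. Its length $\ell$ is at least $2^{-m|S|}n$, and $|y^*|_a\geq cR\ell$. In $w'$, move the initial $t^K$ to the end of $y^*$. Since $\om(a,t)=0$, and $y^*$ has at most $\ell$ letters other than $a$, the total displacement $z$ satisfies
$$
\la(z)\geq K(\al cR-\be)\ell-\be n,\qquad|\om(z)|\leq K\be\ell+\be n.
$$
Lemma \ref{lemgain}.$b$ and the choice of $R$ give $K\leq2^{m|S|}(\be+C_1\be+C_0)$. As $K$ is arbitrary, this is a contradiction.
\end{proof}

\section{When no growth condition is needed}\label{secauto}
We now prove Theorem \ref{thauto}. Throughout the chapter, $h$ is reduced and we assume, for a contradiction, that there is an arrow. By Lemma \ref{lemarr}.$a$ there is a directed cycle of distinct letters
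$$
s_0\ra s_1\ra\cdots\ra s_{q-1}\ra s_0,\qquad q\geq3,
$$
which we index modulo $q$.

\subsection{Groups of small rank}
\bq
Here the contradiction comes from Lemma \ref{lemarr}.$c$.
\eq

\begin{proof}[Proof of Theorem \ref{thauto}.$b$ and $c$]
$c)$ The element $[s_0,s_1]$ of $Z_h$ has infinite order, since $\la$ does not vanish on it. Hence $\om$ vanishes on $[G,G]$, which contradicts Lemma \ref{lemarr}.$c$.

$b)$ View $\la$ and $\om$ as alternating maps on $V:=(G/Z)\otimes\m R$. Two consecutive $s_i$ are linearly independent in $V$. Three consecutive ones cannot span $V$, for otherwise $\om(s_i,\cdot)=0$ for the middle one. So all the $s_i$ lie in one plane, on which $\la$ is an area form. As $\la(s_i,s_{i+1})>0$ for all $i$, they do not lie in an open half-plane. These vectors being rational, some non-empty word $v$ in the $s_i$ has its product in $Z$.

Lemma \ref{lemrep}, with $u$ empty, gives $v\in Z_h$, so $\pi_v$ is a positive constant. If $s_i$ is the first letter of $v$, then $\pi_{s_i}\geq\pi_v$, and $ts_i$ is recurrent for every letter $t$. By \eqref{eqst}, this contradicts Lemma \ref{lemarr}.$c$.
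\end{proof}

\subsection{Measures with four atoms}
\bq
We replace the growth condition by moves whose effects on $\om$ cancel.
\eq

Assume $|S|\leq4$. If $q=3$, Lemma \ref{lemarr}.$c$ gives a fourth letter $t$ with $\om(s_i,t)\neq0$ for all $i$. Then no word $s_it$ is recurrent, which is absurd since all letters are recurrent. Hence $q=4$ and $S=\{s_0,s_1,s_2,s_3\}$. We write $|y|_i$ for $|y|_{s_i}$, and $N_i(n)$ for $|\xi_1\cdots\xi_n|_i$. Fix an integer $L$ with $\al L\geq2\be+1$.

\begin{Lem}\label{lemfour}
Almost surely, for all $n$ large enough:\\
$a)$ there is no $i$ with $N_i(n)\geq LN_{i+2}(n)$ and $N_{i+1}(n)\geq LN_{i-1}(n)$;\\
$b)$ there is an $i$ with $N_i(n)\geq n/(4L)$ and $N_{i-1}(n)\leq LN_{i+1}(n)$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lemfour}]
$a)$ Fix $i$ and integers $k\geq1$, $r\geq0$ with $k\geq Lr$. Let $E_{k,r}$ be the event that, for some $n$, one has $N_i(n)=k$, $N_{i+2}(n)=r$ and $N_{i+1}(n)\geq LN_{i-1}(n)$. On this event, let $y$ be the shortest prefix with $|y|_i+|y|_{i+2}=k+r$, and $y'$ the shortest prefix with $|y'|_{i+1}=L|y|_{i-1}$. They are distinct and have length at most $n$.

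Insert $s_{i+1}^L$ after $y$, and $s_{i-1}$ after $y'$. Let $u$ be $s_{i+1}^Ls_{i-1}$ or $s_{i-1}s_{i+1}^L$, according to the order of the two places. The product of any long prefix $w$ becomes $uwz$, with $z=[y,s_{i+1}]^L[y',s_{i-1}]$. The powers of $[s_{i-1},s_{i+1}]$ cancel, so $z\in Z_h$ and
$$
\la(z)\geq L(\al k-\be r)-\be k\geq k.
$$
For each of the two values of $u$, the insertion is injective. Indeed $k+r$ locates the block $s_{i+1}^L$. Once it is deleted, we know $|y|_{i-1}$, and this locates the other inserted letter. Therefore \eqref{eqQ} gives $Q_e(E_{k,r})\leq e^{-k}\sum_uh(u^{-1})/\mu(u)$. This is summable over the pairs $(k,r)$. Since $N_i(n)\ra\infty$, the Borel--Cantelli lemma proves the claim.

$b)$ By cyclic symmetry we can assume $N_0(n)\geq n/4$. If $N_0(n)\geq LN_2(n)$, then $N_3(n)<LN_1(n)$ by $a)$ with $i=3$, and we take $i=0$. Otherwise $N_2(n)\geq n/(4L)$. We then take $i=0$ if $N_3(n)\leq N_1(n)$, and $i=2$ if not.
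\end{proof}

\begin{proof}[Proof of Theorem \ref{thauto}.$a$]
Fix a typical $\xi$. Set $D:=8L$ and $L':=LD^8$. Choose $R\geq1$ with $\al R/D\geq\be(1+L')+1$, and an integer $m\geq4R^2$.

Call $l$ \emph{regular} if $N_i(D^l)\leq D^8N_i(D^{l-1})$ for all four $i$. Since $N_i(D^l)\leq D^l$, each $i$ violates this inequality on a set of upper density at most $1/8$. So infinitely many blocks of $16m$ consecutive integers contain $4m$ regular ones. In each block, $m$ of these share an index $i$ in Lemma \ref{lemfour}.$b$ applied at $n=D^l$. We can assume that this index is $0$ for infinitely many blocks. For these $l$, the interval $(D^{l-1},D^l]$ contains at least $D^{l-1}$ letters $s_0$, and
\begin{equation}\label{eqreg}
N_3(D^l)\leq L'N_1(D^{l-1}).
\end{equation}

Fix $K\geq1$, and permute finitely many letters of $\xi$ so that it begins with $s_0s_1^Ks_3^{KL'}$. Below, $O(1)$ may depend on $K$ but not on the block. Take a block far enough, and let $w$ be the prefix, of length $n$, which ends with the last of its $m$ intervals. Apply Lemma \ref{lemcon} with $a=s_0$. Let $y$ be the prefix of $w$ which ends with $I_j$. Its length $\ell$ is at least $D^{-16m}n$, and $|y^*|_0\geq R\ell/D$. By \eqref{eqreg} and Lemma \ref{lemcon}.$c$, the word $w'$ has a prefix $y'$ with
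$$
|y'|_1=\lfloor|y^*|_3/L'\rfloor\qquad\mbox{and}\qquad|y'|_0\leq2\ell/D\leq\ell.
$$
In $w'$, move the initial $s_1^K$ to the end of $y^*$, and the initial $s_3^{KL'}$ to the end of $y'$. In the displacement of these two moves, the exponent of $[s_3,s_1]$ is $K|y^*|_3-KL'|y'|_1+O(1)=O(1)$. The value of $\la$ on this displacement is thus at least
$$
K(\al R\ell/D-\be\ell)-KL'\be\ell-O(1)\ \geq\ K\ell-O(1).
$$
Finally, move the initial $s_0$ to the right across $k_{s_2}$ letters $s_2$, with $k_{s_2}$ as in Lemma \ref{lemcon}.$a$. This cancels the power of $[s_2,s_0]$ produced by that lemma.

The total displacement $z$ from $w$ has $|\om(z)|=O(1)$ and $\la(z)\geq K\ell-2\be n-O(1)$. Letting the block go to infinity, Lemma \ref{lemgain}.$a$ gives $K\leq D^{16m}(C_0+2\be)$. As $K$ is arbitrary, this is a contradiction.
\end{proof}

\section{Extremal functions which are not induced}\label{secex}
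This last chapter proves Corollary \ref{corsw} and shows that the hypotheses of Theorem \ref{thmain} are needed.

\subsection{Five generators or more}\label{secfive}
\bq
We build a harmonic function whose random word runs through the letters cyclically, in longer and longer blocks.
\eq

\begin{Prop}\label{profive}
For $d\geq5$, the southwest measure on $\Gamma_d$ has an extremal positive harmonic function which is not induced.
\end{Prop}

Index the letters modulo $d$, and call $s_i$ and $s_{i+1}$ \emph{neighbors}. For letters $s\neq t$, let $|w|_{st}$ be the number of pairs formed by a letter $s$ of $w$ and a later letter $t$. The functions $|\cdot|_s$ and $|\cdot|_{st}$ extend to $\Gamma_d$ and separate its points. They satisfy
$$
|gg'|_{st}=|g|_{st}+|g'|_{st}+|g|_s|g'|_t,\qquad|g|_{st}+|g|_{ts}=|g|_s|g|_t.
$$
Write $g\sim g'$ if $g$ and $g'$ have the same $|\cdot|_s$ for all $s$, and the same $|\cdot|_{st}$ whenever $s,t$ are not neighbors. Set $E(g):=\sum_i|g|_{s_{i+1}s_i}$.

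Let $(n_k)$ be a sequence with $n_1\geq3$ and $n_{k+1}\geq n_k^{10}$, and let $g_k:=s_1^{n_1}\cdots s_k^{n_k}$. Define
$$
F_k(g):=\sum_{w\sim g^{-1}g_k}2^{E(g^{-1}g_k)-E(w)},
$$
a finite sum over words. Left multiplication preserves $\sim$, and preserves the differences of $E$ inside a class. Hence $F_k(g)=PF_k(g)$ for $g$ fixed and $k$ large. Let ${\rm part}(I)$ be the number of partitions of $I$, and $\kappa:=\sum_{I\geq0}{\rm part}(I)2^{-I}$.

\begin{Lem}\label{lemfive}
If $(n_k)$ grows fast enough, then for each $g$ one has $F_k(g)\leq\kappa F_{k-1}(g)+1$ for all large $k$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lemfive}]
Write $r,u,x,y,v$ for the five distinct letters $s_{k-3},\dots,s_{k+1}$. Set $\ga_j:=g^{-1}g_j$, $n:=n_{k-1}$ and $N:=n_{k-2}^3$. For $k$ large, the numbers $|\ga_{k-2}|_s$ are positive, and their sum, the numbers $|\ga_{k-2}|_{st}$ and $E(\ga_{k-2})$ are all at most $N$.

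Let $w\sim\ga_k$. Call its first $m:=|\ga_{k-2}|_y$ letters $y$ \emph{old}, and the remaining $n_k$ \emph{new}. Call \emph{minor} the letters other than $x,y$. The relation $w\sim\ga_k$ implies that at most $N$ letters $x$ precede a minor letter other than $u$, and that at most $N$ letters $y$ precede a letter $u$. It also gives
$$
|w|_{yr}-(m-1)|w|_r=n_{k-3}-O(n_{k-4}^2)>0.
$$
So all the old $y$ precede the last $r$, and at most $N$ letters $x$ precede an old $y$. Let $I$ be the number of pairs formed by a new $y$ and a later $x$.

{\bf First case}: no new $y$ precedes a minor letter. Deleting the new $y$ gives a word $w^-\sim\ga_{k-1}$, with $E(w)-E(\ga_k)=E(w^-)-E(\ga_{k-1})+I$. One recovers $w$ by shuffling the new $y$ into the final run of letters $x$ of $w^-$, and this shuffle is determined by a partition of $I$. These words contribute at most $\kappa F_{k-1}(g)$.

{\bf Second case}: some new $y$ precedes a minor letter $t$. If $t\neq u$, then $I\geq n-N$. If $t=u$, each $x$ follows this $y$ or precedes this $u$. Either way, $I+|w|_{xu}\geq n/2$. Let $J$ be the number of pairs formed by a new $y$ and a later $v$. Such a $y$ precedes at most $N$ letters $v$ and at least $n-N$ letters $x$, so $J\leq I/2$. Now
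\begin{align*}
E(\ga_k)&=E(\ga_{k-2})+mn+|w|_v\,n_k,\\
E(w)&\geq|w|_{yx}+|w|_{vy}+|w|_{xu}\ \geq\ m(n-N)+I+|w|_v\,n_k-J+|w|_{xu}.
\end{align*}
Hence $E(w)-E(\ga_k)\geq I/4+n/8-2N^2$.

Given $I$, there are at most ${\rm part}(I)$ choices for the subword formed by the $x$ and the new $y$. There are at most $N$ other letters. Each is preceded by at most $I+N$ new $y$, so its position is at most $2n+I$. These words contribute at most
$$
2^{2N^2-n/8}\sum_{I\geq0}{\rm part}(I)\,2^{-I/4}(2n+I)^N.
$$
This is at most $1$ once $n_{k-1}$ is large enough in terms of $n_{k-2}$ alone.
\end{proof}

\begin{proof}[Proof of Proposition \ref{profive}]
Since $\kappa>1$, Lemma \ref{lemfive} shows that $\kappa^{-k}F_k$ is pointwise bounded. A subsequence converges to a harmonic function $f\geq0$.

Let $\mathcal K$ be the closed set of words obtained from $s_1^{n_1}s_2^{n_2}\cdots$ by shuffling, for each $i$, the last $\lfloor n_i/3\rfloor$ letters of the $i$-th block with the first $\lfloor n_i/3\rfloor$ letters of the next one. The shuffles at the first $k-1$ junctions contribute to $F_k(e)$ at least
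$$
\prod_{i<k}\ \sum_{I\leq n_i/3}{\rm part}(I)2^{-I}\ \geq\ c\,\kappa^k,
$$
with $c>0$ independent of $k$. For each $\ell$, the sum of $f(w)$ over the prefixes $w$ of length $\ell$ of elements of $\mathcal K$ is therefore at least $c$. So $Q^f_e(\mathcal K)\geq c$. In an element of $\mathcal K$ the letters have no asymptotic frequency. By Lemma \ref{lemext}, the path measures of induced functions do not charge $\mathcal K$. Thus $f$ is not an integral of induced functions, and Choquet's theorem concludes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corsw}]
Condition $(F1)$ holds with $\varphi=\sum_{t\notin A}|\cdot|_t$. The commutators $[a,t]$ with $a\in A$, $t\notin A$ are independent modulo $Z_A=[G_A,G_A]$, which gives $(F2)$ and $(F3)$. So $h_p$ is finite and extremal. All pairs $(A,\chi)$ are of this form. The last claim follows from Theorem \ref{thauto}.$a$ and Proposition \ref{profive}.
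\end{proof}

\subsection{Class three and infinite support}
\bq
In these two settings, even slow growth along the center does not force a function to be induced.
\eq

Non-induced extremal functions in class three were found by Benoist \cite{B2}. Our first example is modelled on his, and its point here is the growth estimate.

\begin{Prop}\label{prolim}
There is a non-induced extremal positive harmonic function with subexponential growth on each coset of the center\\
$a)$ for a measure with two atoms on a nilpotent group of class three;\\
$b)$ for an infinitely supported probability measure on $H_3(\m Z)$.
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prolim}]
Let $\xi$ be an infinite word which is not eventually periodic. Write $\xi=w_k\xi^{(k)}$, where the $w_k$ are increasing prefixes with distinct products. The functions
$$
H_k(g):=\mu(w_k)^{-1}\sum_{w:\ gw=w_k}\mu(w),
$$
where the equality is in $G$, increase with $k$. Assume that their limit $h$ is finite. It is then harmonic, and $c:=Q_e(\{\xi\})\geq1$. By \eqref{eqQ}, the words $w\xi^{(k)}$ with $gw=w_k$ have total $Q_g$-mass $cH_k(g)$. So $c=1$ and these words, as $k$ varies, carry $Q_g$. The same computation gives $f=Q^f_e(\{\xi\})\,h$ for every harmonic $f$ between $0$ and $h$. Thus $h$ is extremal. It is not induced, because an atom of a path measure of an induced function is an eventually constant word.

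It remains to bound $H_k$ in each case. Set $n_1=0$, $n_2=1$, and $n_k=2^{3^k}$ for $k\geq3$. Below, ``$k$ large'' and the implied constants depend only on the coset $gZ$.

$a)$ Endow $\m Z\times\m Z^3$ with the product
$$
(x;\si)(x';\si')=(x+x';\ \si_0+\si'_0,\ \si_1+\si'_1+x\si'_0,\ \si_2+\si'_2+2x\si'_1+x^2\si'_0).
$$
Let $G$ be generated by $a=(1;0,0,0)$ and $b=(0;1,0,0)$, and let $\mu=\delta_a+\delta_b$. The center lies on the $\si_2$-axis. Let $\xi$ be the word whose $k$-th letter $b$ is preceded by $n_k$ letters $a$, and let $w_k$ end with this $b$.

Let $g=(x;\si)$. A word $w$ with $gw=w_k$ is determined by the multiset of the numbers of letters $a$ preceding each $b$. Its cardinality, sum and sum of squares are those of $\{n_i-x\mid i\leq k\}$, up to additive constants depending on $g$. Let $M_k\geq H_k(g)$ be the number of such multisets of non-negative integers.

Assume that $k$ is large and $n_k\geq2|\si_2|$. With $n:=n_k-x$, the sum is $n+U$ and the sum of squares is $n^2+U'$, where $0\leq U\leq2n_{k-1}$ and $|U'|\leq3n/4$. The largest element is therefore $n-j$ with $j\geq0$. The others have sum $U+j$ and sum of squares $2jn-j^2+U'$. The latter is at most $(n-j)(U+j)$, which gives $j\leq U$. It is also at most $(U+j)^2$, which then gives $j=0$. Hence $M_k\leq M_{k-1}$. So $h(g)\leq M_k$ for some $k$ with $n_k=O(1+|\si_2|)$, and $M_k\leq O(n_k)^{k+O(1)}$ is subexponential in $|\si_2|$.

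$b)$ Use the product $(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy')$. Set $t_k=(1,n_k,0)$, $\mu(t_k)=2^{-k}$ and $w_k=t_1\cdots t_k$. Let $g=(x,y,z)$, with $k$ large and $n_k\geq2|z|$. A word $w$ with $gw=w_k$ has length $k-x$. The second coordinate shows that it contains $t_k$ exactly once, and no $t_j$ with $j>k$. If $t_k$ were not its last letter, the third coordinate of $gw$ would be smaller than that of $w_k$ by at least $n_k-|z|-O(k^2n_{k-1})>0$. Hence $H_k(g)=H_{k-1}(g)$. Since $H_k\leq\mu(w_k)^{-1}\leq2^{k^2}$, we get $h(g)\leq2^{k^2}$ for some $k=O(\log\log(|z|+3))$.
\end{proof}

\end{document}
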